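# The exact loss of critical structure in limits of inner functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivrii characterized the sequences of inner functions whose critical structure survives in the limit. We compute the limit of every sequence of bounded critical mass: the lost part is given by an explicit variational formula. The same formula, with entropy weighted by $(1+\alpha)/p$, gives the limits of invariant subspaces of the Bergman space $A^p_\alpha$ generated by inner functions. We also determine $\int\log|F'|\,dm$ from the critical structure of $F$ up to logarithmic errors with optimal coefficients. Finally, we show that Ivrii's bijection between all inner functions and cyclic subspaces of $A^2_1$ preserves convergence in both directions.

## 1. Introduction

### 1.1. Setting and previous results

Let $m$ be normalized Lebesgue measure on $\mathbb T=\partial\mathbb D$. Lengths $|I|$ and the arc distance $d$ are normalized so that $\mathbb T$ has length 1. An *arc* is a nonempty connected open proper subset of $\mathbb T$. The *gaps* of a nonempty closed set $E\subset\mathbb T$ are the components of $\mathbb T\setminus E$. We call $E$ a *Beurling–Carleson (BC) set* if $m(E)=0$ and
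$$\kappa(E)=\sum_{\text{gaps }I}|I|\log\frac1{|I|}<\infty .$$
Measures are finite and positive unless stated otherwise. We write $\|\omega\|$ for the total mass, and convergence of measures means weak convergence on $\overline{\mathbb D}$. Let $M_{BC}$ be the class of measures on $\overline{\mathbb D}$ whose restriction to $\mathbb T$ is carried by a countable union of BC sets.

An inner function with zeros $a_j$ and singular factor $\exp(-\int\frac{\zeta+z}{\zeta-z}d\mu)$ has *zero structure* $\sum(1-|a_j|)\delta_{a_j}+\mu$. Let $\mathscr J_0$ be the set of inner functions $F$ with $F(0)=0$ and $F'$ in the Nevanlinna class. By Ahern and Clark [AC], $F'$ is then the product of an inner and an outer function. The zero structure of the inner factor is the *critical structure* $\omega_F$. Ivrii [I1] proved that $\omega_F$ determines $F\in\mathscr J_0$ up to rotation, and that the critical structures are exactly the zero structures in $M_{BC}$.

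For $0<p<\infty$ and $\alpha>-1$, the space $A^p_\alpha$ consists of the holomorphic $f$ with $\|f\|^p=\int_{\mathbb D}|f|^p(1-|z|^2)^\alpha dA<\infty$. The closure of the polynomial multiples of $f$ is denoted $[f]$. For subspaces, $X_n\to X$ means that every $f\in X$ is a norm limit of elements $f_n\in X_n$, and every norm limit of elements $f_{n_k}\in X_{n_k}$ lies in $X$.

Suppose that $\omega_{F_n}\to\omega$. The best previous results on the limit of $F_n$ are those of Ivrii [I2].

- The $F_n$ converge, modulo rotations, to a function with critical structure $\omega$ if and only if $\omega_{F_n}\to\omega$ in the *Korenblum topology*. This means that, up to arbitrarily small mass, the measures lie on stars over BC sets that converge together with their entropies. This is the main theorem of [I2].
- All the mass is lost if the sequence is *totally diffuse*, that is, if stars of bounded entropy carry asymptotically no mass.
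- The analogous statements hold for subspaces of $A^p_\alpha$, $p\ge1$, generated by inner functions. The criteria do not depend on $p$ or $\alpha$.

Between these extremes, [I2] shows that some mass is lost and gives examples of partial loss with unspecified constants. Later work treats critical values [IK], other classes of derivatives and other equations [IN, BN], and the parametrization of all inner functions by cyclic subspaces of $A^2_1$ [I3, I4]. To my knowledge, the limit of a general sequence has not been determined.

### 1.2. The defect of a sequence of measures

The *star* over a nonempty closed set $E$ and the *tent* over an arc $J$ are
$$K_E=\{r\zeta: 0\le r\le1,\ d(\zeta,E)\le 1-r\},\qquad T_J=\{r\zeta:\zeta\in J,\ 0\le 1-r<d(\zeta,\partial J)\}.$$
Thus $K_E^c=\overline{\mathbb D}\setminus K_E$ is the disjoint union of the tents over the gaps of $E$.

Fix $\gamma>0$. For $\eta>0$ put $\phi_\eta(t)=t\log(1+\eta/t)$ and
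$$\mathcal C_\eta(\omega;J)=\inf\sum_i\big(\omega(T_{I_i})+\gamma\,\phi_\eta(|I_i|)\big).$$
The infimum is over all finite or countable families of disjoint arcs $I_i\subset J$ that cover $J$ up to a Lebesgue null set. It is nondecreasing in $\eta$. For a sequence $\omega_n\to\omega$ put
$$D^-(J)=\lim_{\eta\to0}\liminf_{n\to\infty}\mathcal C_\eta(\omega_n;J),\qquad D^+(J)=\lim_{\eta\to0}\limsup_{n\to\infty}\mathcal C_\eta(\omega_n;J).$$

**Definition.** A measure $\tau$ on $\mathbb T$ is the *$\gamma$-defect* of $(\omega_n)$ if
$$\tau(J)\le D^-(J)\le D^+(J)\le\tau(\overline J)\quad\text{for every arc }J.$$

In particular, $\tau(J)=D^\pm(J)$ whenever $\tau(\partial J)=0$. The defect is therefore unique, and it passes to subsequences. Proposition 7 shows that it always exists along a subsequence.

### 1.3. New results

**Theorem A.** *Let $F_n\in\mathscr J_0$ have critical structures $\omega_n\to\omega$. Then $F_n$ converges locally uniformly, modulo rotations, if and only if $(\omega_n)$ has a $1$-defect $\tau$. In that case the limit $F$ belongs to $\mathscr J_0$, and*
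$$\omega_F=\omega-\tau,\qquad \log|F_n'|\,m\to\log|F'|\,m+\tau .$$

**Theorem B.** *Let $0<p<\infty$, $\alpha>-1$ and $\gamma=(1+\alpha)/p$. Let $\Theta_n$ be inner functions with zero structures $\omega_n\to\omega$. Then $[\Theta_n]$ converges in $A^p_\alpha$ if and only if $(\omega_n)$ has a $\gamma$-defect $\tau$. In that case the limit is generated by the inner function with zero structure $\omega-\tau$.*

The main theorem of [I2] concerns the case $\tau=0$. Theorems A and B describe every limit point of every sequence of bounded mass. In particular, they determine the constants in the basic example of [I2].

**Example.** Let $\theta_n\to0^+$ and $n\theta_n\log(1/\theta_n)\to2\pi\sigma$, where $0<\sigma<\infty$. Let the points $(1-\frac1n)e^{ik\theta_n}$, $1\le k\le n$, be the critical points of a finite Blaschke product $F_n\in\mathscr J_0$ and the zeros of a finite Blaschke product $\Theta_n$. We show in §6 that the $\gamma$-defect is $\min(1,\gamma\sigma)\delta_1$. Hence the limit of $F_n$ has critical structure $(1-\sigma)^+\delta_1$, while in $A^p_\alpha$
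$$[\Theta_n]\to\Big[\exp\Big(-c\,\frac{1+z}{1-z}\Big)\Big],\qquad c=\Big(1-\frac{(1+\alpha)\sigma}{p}\Big)^+ .$$
So two Bergman spaces give the same limiting zero structure for all sequences exactly when their ratios $(1+\alpha)/p$ agree. They reproduce the behaviour of critical structures exactly when $p=1+\alpha$.

The next theorem is a quantitative counterpart of Theorem A. Put
$$h(F)=\int_{\mathbb T}\log|F'|\,dm,\qquad \mathcal E(\omega)=\inf_{E\text{ BC}}\{\kappa(E)+\omega(K_E^c)\}.$$

**Theorem C.** *There is an absolute constant $C$ such that for every $F\in\mathscr J_0$, with $\mathcal E=\mathcal E(\omega_F)$,*
$$\mathcal E-\tfrac12\log(1+\mathcal E)-4\ \le\ h(F)\ \le\ \mathcal E+\log(1+\|\omega_F\|)+C .$$
*Neither of the coefficients $\frac12$ and $1$ of the logarithms can be decreased, whatever the additive constants.*

The last theorem needs no bound on the critical mass. Unlike Theorems A–C, it relies on the recent preprint [I4].

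**Theorem D.** *Let $F_n$ be arbitrary inner functions with $F_n(0)=0$, and let $F_n\to F$ locally uniformly. Then in $A^2_1$ we have $[F_n']\to[F']$ if $F$ is inner, and $[F_n']\to\{0\}$ otherwise. Consequently, for inner functions $F_n,F$ vanishing at $0$, $F_n\to F$ modulo rotations if and only if $[F_n']\to[F']$.*

**Sources of the methods.** Lemmas 1 and 2 are localized versions of the linear programming and oblique projection arguments of Korenblum [K1] and Seip [Se] for zero sets; see [HKZ, Chapter 4], where $(1+\alpha)/p$ is the critical density. Lemma 5(b) is a version, with the exact exponent, of Korenblum's division principle [K2, I2]. The measure $\omega-\tau$ is a reduced limit in the spirit of Marcus and Ponce [MP]. Lemma 9 adapts comparison arguments from [I3].

## 2. Preliminaries

Put $\ell(z)=\log\frac1{1-|z|^2}$ and $G(z,a)=\log\big|\frac{1-\bar az}{z-a}\big|$. Define
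$$U_\omega(z)=\int k(z,a)\,d\omega(a),\qquad k(z,a)=\frac{G(z,a)}{1-|a|}\ \ (|a|<1),\quad k(z,a)=\frac{1-|z|^2}{|a-z|^2}\ \ (|a|=1).$$
We write $P$ for the Poisson integral. The *trace* of a function $u$ on $\mathbb D$ is the weak limit of $u(r\zeta)\,dm(\zeta)$ as $r\to1$. It is classical that $U_\omega$ has trace $\omega|_{\mathbb T}$.

Call $\omega$ *integral* if $\omega|_{\mathbb D}=\sum(1-|a_j|)\delta_{a_j}$. There is then a holomorphic function $\Theta_\omega$ with $|\Theta_\omega|=e^{-U_\omega}$. It is unique up to a unimodular constant, which we adjust without comment. The kernel $k(z,\cdot)$ is continuous on $\overline{\mathbb D}\setminus\{z\}$. Hence, if integral measures $\omega_n$ converge to $\omega$, then $\omega$ is integral and $\Theta_{\omega_n}\to\Theta_\omega$ locally uniformly.

We use the maximum principle in the following form.

**(M)** Let $s$ be upper semicontinuous on $\mathbb D$, subharmonic on an open set $\Omega\subset\mathbb D$, and nonpositive on $\mathbb D\cap\partial\Omega$. Then $s^+1_\Omega$ is subharmonic in $\mathbb D$. If its means over $|z|=r$ tend to $0$ as $r\to1$, then $s\le0$ in $\Omega$.

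We also use Dyakonov's reverse Schwarz–Pick inequality [D]. If an inner function $\Psi$ has an angular derivative almost everywhere and $\log|\Psi'|\in L^1(\mathbb T)$, then
$$\log\frac{1-|\Psi|^2}{1-|z|^2}\le P[\log|\Psi'|].\tag{1}$$

For $F\in\mathscr J_0$ we have $|F'|\ge1$ almost everywhere on $\mathbb T$. Define the smooth function
$$q_F=P[\log|F'|]-\log\frac{1-|F|^2}{1-|z|^2}.$$
With $\omega=\omega_F$ we have $e^{q_F-U_\omega}=(1-|z|^2)|F'|/(1-|F|^2)$. By (1), the Schwarz–Pick lemma and differentiation,
$$0\le q_F\le U_\omega,\qquad q_F(0)=h(F),\qquad \Delta q_F=-\big(1-e^{2(q_F-U_\omega)}\big)\Delta\ell .\tag{2}$$
The function $\log\frac{1-|F|^2}{1-|z|^2}$ is nonnegative and has radial limits $\log|F'|$ almost everywhere. By Fatou's lemma the circle means of $q_F$ tend to $0$, so $q_F$ has trace zero.

For a nonempty closed set $E$, let $\Lambda_E(\zeta)$ be the length of the gap containing $\zeta$, and let $\Lambda_E=0$ on $E$. Put
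$$\kappa_\eta(E)=\int\log(1+\eta/\Lambda_E)\,dm,\qquad \mathcal C_\eta(\omega)=\inf_E\{\omega(K_E^c)+\gamma\kappa_\eta(E)\}.$$
The number $\kappa_\eta(E)$ is finite exactly when $E$ is a BC set, and it then equals $\sum\phi_\eta(|I|)$, summed over the gaps. The function $\phi_\eta$ is increasing, concave and at most $\eta$.

**(H)** If $E_n\to E$ in the Hausdorff metric, then every compact subset of $K_E^c$ eventually lies in $K_{E_n}^c$, and $\Lambda_{E_n}\to\Lambda_E$ almost everywhere.

Indeed, $d(\cdot,E_n)\to d(\cdot,E)$ uniformly, and each gap of $E$ is a limit of gaps of $E_n$. If $\zeta\in E$ is not an endpoint of a gap, then $E$ accumulates at $\zeta$ from both sides, so $\Lambda_{E_n}(\zeta)\to0$.

## 3. Mass that can be removed

**Lemma 1.** *Let $0\le M<\mathcal C_\eta(\omega)$. There is a measure $\lambda$ on $\mathbb T$, with bounded density and mass $M$, such that*
$$\lambda(I)\le\omega(T_I)+\gamma\phi_{2\eta}(|I|)\quad\text{for every arc }I.\tag{3}$$

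*Proof.* Identify $\mathbb T\setminus\{1\}$ with $(0,1)$. Put
$$c(I)=\omega(T_I)+\gamma\phi_\eta(|I|),\qquad c_N(I)=\min(c(I),N|I|).$$
Let $f_N(x)$ be the infimum of $\sum c_N((x_{j-1},x_j))$ over finite partitions $0=x_0<\dots<x_k=x$, and let $f_N(0)=0$. Truncating a partition does not increase its cost, and a partition can be extended by one interval. Hence
$$0\le f_N(y)-f_N(x)\le c_N((x,y))\qquad(x<y).$$
So $\lambda_N=df_N$ has density at most $N$, and $\lambda_N(I)\le c(I)$ if $1\notin I$.

An arc $I$ containing $1$ splits into two arcs whose tents are disjoint and lie in $T_I$. Concavity gives $\phi_\eta(s)+\phi_\eta(t)\le\phi_{2\eta}(s+t)$. Thus $\lambda_N$ satisfies (3).

Choose a partition of $[0,1]$ with cost at most $f_N(1)+1/N$. Let $E_N$ be the complement of the union of those of its open intervals on which $c_N=c$. Then
$$\|\lambda_N\|+\frac1N\ge\omega(K_{E_N}^c)+\int\min\{N,\gamma\log(1+\eta/\Lambda_{E_N})\}\,dm .$$
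Pass to a subsequence with $E_N\to E$. By (H) and Fatou's lemma,
$$\liminf\|\lambda_N\|\ge\omega(K_E^c)+\gamma\kappa_\eta(E)\ge\mathcal C_\eta(\omega).$$
Take $N$ with $\|\lambda_N\|>M$ and scale $\lambda_N$ down. ∎

Put
$$L_\eta(z)=\log\Big(1+\frac{8\eta}{1-|z|^2}\Big)=\ell(z)+\log(1+8\eta-|z|^2).$$
Then $\Delta L_\eta\le\Delta\ell$, and $L_\eta\to0$ pointwise as $\eta\to0$.

**Lemma 2.** *If $\lambda$ is absolutely continuous and satisfies (3), then $P\lambda\le U_\omega+\gamma L_\eta$.*

*Proof.* By rotation it suffices to consider $z=r\in[0,1)$. Put $P_r(x)=\frac{1-r^2}{1+r^2-2r\cos x}$ and $A_t=\{e^{ix}:|x|<t\}$. Let $\nu$ be the measure on $(0,\pi]$ with $\nu((x,\pi])=P_r(x)$ for $0\le x<\pi$. By Fubini's theorem,
$$P\lambda(r)=\int\lambda(A_t)\,d\nu(t)\le\int\omega(T_{A_t})\,d\nu(t)+\gamma\int\phi_{2\eta}(|A_t|)\,d\nu(t).$$
The measure $|A_t|\,d\nu(t)$ has mass 1. By Jensen's inequality, the last integral is at most $\log(1+2\eta P_r(0))\le L_\eta(r)$.

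It remains to show that $\nu\{t:a\in T_{A_t}\}\le k(r,a)$ for $a=se^{i\theta}$, $|\theta|\le\pi$. We may assume that this set of $t$ is nonempty. Let $b=2\arctan\frac{1-s}{1+s}$, so that
$$b\le2(1-s),\qquad\cos b=\frac{2s}{1+s^2},\qquad\sin b=\frac{1-s^2}{1+s^2}\ge1-s .$$
If $a\in T_{A_t}$, then $t>|\theta|+2\pi(1-s)\ge|\theta|+b$. Therefore
$$\nu\{t:a\in T_{A_t}\}\le P_r(|\theta|+b)\le\frac{1-r^2}{1+r^2-2r\cos b\cos\theta}=:R .$$
If $s=1$, then $R=k(r,a)$. If $s<1$, then
$$G(r,a)\ge\tanh G(r,a)=\frac{|1-\bar ar|^2-|r-a|^2}{|1-\bar ar|^2+|r-a|^2}=R\sin b\ge(1-s)R .\qquad∎$$

**Lemma 3.** *Let $F\in\mathscr J_0$. Suppose that $\lambda$ has bounded density and $P\lambda\le U_{\omega_F}+L_\eta$. Then for $0<t<1$,*
$$q_F\ge t(P\lambda-L_\eta)+\tfrac12\log(1-t).$$

*Proof.* The smooth function $w=t(P\lambda-L_\eta)+\frac12\log(1-t)-q_F$ tends to $-\infty$ at $\mathbb T$. Suppose that it has a positive maximum. At that point $q_F-U_{\omega_F}<\frac12\log(1-t)$, so (2) gives
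$$\Delta w\ge\big(1-t-e^{2(q_F-U_{\omega_F})}\big)\Delta\ell>0 .$$
This is impossible at a maximum. ∎

## 4. Dividing out the mass on a star

In this section $\omega$ is a zero structure, $E$ is a BC set and $\eta,\varepsilon\in(0,1]$. Let $\Psi$ be the inner function with zero structure $\omega|_{K_E}$, and put $B=\log\frac3{\varepsilon\eta}$.

**Lemma 4.** *There is a function $W\ge\log(1+\eta/\Lambda_E)$ on $\mathbb T$ such that, with $C$ absolute,*
$$\int W\,dm\le\kappa_\eta(E)+4\log\big(1+C(\varepsilon\|\omega\|)^{1/4}\big),\tag{4}$$
$$\ell\le PW+B\quad\text{on }\{|\Psi|\le3/4\}.\tag{5}$$

*Proof.* The function $\Psi$ is analytic across $\mathbb T\setminus E$, and there
$$H(\zeta):=|\Psi'(\zeta)|=\int_{K_E}\frac{1+|a|}{|\zeta-a|^2}\,d\omega(a).$$
Write $d_E=d(\cdot,E)$. For $a=s\xi\in K_E$ we have $|\zeta-a|\ge1-s\ge d_E(\xi)$ and $|\zeta-a|\ge\frac12|\zeta-\xi|\ge2d(\zeta,\xi)$. Hence
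$$2|\zeta-a|\ge d_E(\zeta)+d(\zeta,\xi).$$
It follows that $d_EH$ is at most a constant times the Hardy–Littlewood maximal function of the radial projection of $\omega$ to $\mathbb T$. (Project the origin to any point.) The weak type $(1,1)$ inequality gives $\int(d_EH)^{1/2}dm\le C\|\omega\|^{1/2}$.

Integration over each gap gives $\int(\Lambda_E/d_E)^{1/2}dm=2\sqrt2$. By the Cauchy–Schwarz inequality,
$$\int(\Lambda_EH)^{1/4}dm\le C\|\omega\|^{1/4}.$$

Set $W=\log(1+\eta/\Lambda_E)+\log(1+\varepsilon\Lambda_EH)$. Then (4) follows from $\log(1+x)\le4\log(1+x^{1/4})$ and Jensen's inequality. If $\Psi$ is constant, (5) is vacuous. Otherwise $H$ is bounded below and $\log(\varepsilon\eta H)\le W$, so (1) applies to $\Psi$ and gives (5). ∎

Define the integral measure
$$\rho=\omega|_{K_E^c}+\gamma Wm .\tag{6}$$
For $f\in A^p_\alpha$ put
$$V_f(z)=\int_{\mathbb D}G(z,w)\,|f(w)|^p(1-|w|^2)^{\alpha-1}dA(w).$$
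This has the form $U_\nu$ with $\nu$ a finite measure carried by $\mathbb D$, so its trace is zero. The mean of $G(\cdot,w)$ over $|z|=r$ is $-\log\max(r,|w|)$. Hence $\int G(z,w)(1-|z|^2)^\alpha dA(z)\le C_\alpha(1-|w|^2)$, and
$$\int_{\mathbb D}V_f\,(1-|z|^2)^\alpha dA\le C_\alpha\|f\|^p.\tag{7}$$

**Lemma 5.** *(a) If $\gamma=1$ and $\omega=\omega_F$, then $q_F\le U_\rho+B+\log2$.*

*(b) If $\gamma=(1+\alpha)/p$ and $f\in[\Theta_\omega]\subset A^p_\alpha$, then the holomorphic function $g=f\Theta_\rho/\Theta_\omega$ satisfies*
$$|g|^p\le2^p|f|^p+C_1V_f,\qquad\|g\|\le C_2\|f\|,$$
*where $C_1$ and $C_2$ depend only on $p$, $\alpha$ and $B$.*

*Proof.* Let $\Omega=\{|\Psi|<1/2\}$ and $\omega''=\omega|_{K_E^c}$.

(a) Outside $\Omega$ we have $q_F\le U_\omega\le U_{\omega''}+\log2$, which suffices there. By (2), the function
$$s=q_F+\ell-U_{\omega''}-PW-B-\log2$$
is subharmonic. By (5), $s\le q_F-U_{\omega''}-\log2$ on $\mathbb D\cap\overline\Omega$. Thus $s\le0$ on $\mathbb D\cap\partial\Omega$, and $s^+1_\Omega\le q_F$. By (M), $s\le0$ in $\Omega$. Since $\ell\ge0$, (a) follows.

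(b) First let $f=Q\Theta_\omega$ with $Q$ a polynomial. Then $g=Q\Theta_\rho$ is bounded, and
$$|g|=|f|\,e^{-\gamma PW}/|\Psi| .$$
Outside $\Omega$ this gives $|g|\le2|f|$.

Let $z\in\mathbb D\cap\partial\Omega$, and let $D_z$ be the pseudohyperbolic disk of radius $1/4$ about $z$. On $D_z$ we have $G(z,\cdot)\ge\log4$, and $1/4<|\Psi|<3/4$ by the Schwarz–Pick lemma. Since $\gamma p=1+\alpha$, (5) gives
$$|g(w)|^p\le4^pe^{(1+\alpha)B}|f(w)|^p(1-|w|^2)^{1+\alpha}\qquad(w\in D_z).$$
By the sub-mean value property,
$$|g(z)|^p\le C\int_{D_z}|g(w)|^p\frac{dA(w)}{(1-|w|^2)^2}\le C_1V_f(z).$$
Apply (M) to $s=|g|^p-C_1V_f$. The function $s^+1_\Omega$ is bounded, and it has radial limit zero almost everywhere because $\Psi$ is inner. Hence $|g|^p\le C_1V_f$ in $\Omega$.

If $f_j\to f$ in norm, then $f_j\to f$ locally uniformly and $V_{f_j}\to V_f$ pointwise. So the pointwise bound extends to all $f\in[\Theta_\omega]$. The norm bound follows from (7). ∎

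The following consequence is part of the Korenblum–Roberts theorem. We include a proof valid for all $p>0$.

**Corollary 6.** *Let $\omega,\omega'$ be zero structures with $\omega\in M_{BC}$. If $\Theta_{\omega'}\in[\Theta_\omega]$, then $\omega\le\omega'$.*

*Proof.* The inequality is clear in $\mathbb D$. For any BC set $E$, Lemma 5(b) with $f=\Theta_{\omega'}$ gives
$$p\,(U_\omega-U_{\omega'}-U_\rho)=\log|g|^p\le2^p+C_1V_f .$$
Take traces and restrict to $E$. Since $\rho(E)=m(E)=0$, we get $\omega|_E\le\omega'$. Countably many such sets carry $\omega|_{\mathbb T}$. ∎

## 5. Existence of the defect

**Proposition 7.** *Let $\omega_n\to\omega$ and $\gamma>0$. After passing to a subsequence, there is a measure $\tau$ on $\mathbb T$ with the following properties.*

1. *There are $\eta_n\in(0,1]$ with $\eta_n\to0$, and measures $\lambda_n\to\tau$, each with bounded density, such that $P\lambda_n\le U_{\omega_n}+\gamma L_{\eta_n}$.*
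2. *For each $\delta>0$ there are $\eta\in(0,1]$ and BC sets $E_n$ such that the measures*
$$\beta_n=\omega_n|_{K_{E_n}^c}+\gamma\log(1+\eta/\Lambda_{E_n})\,m$$
*have bounded mass, and each of their limit points $\beta$ satisfies $\beta\ge\tau$ and $\|\beta-\tau\|<\delta$.*
3. *The measure $\tau$ is the $\gamma$-defect, and $\|\tau\|=\lim_k\lim_n\mathcal C_{1/k}(\omega_n)$.*
4. *We have $\tau\le\omega$ and $\omega-\tau\in M_{BC}$.*

*Proof.* We first note that, for measures $\tau$ on $\mathbb T$ and $\beta$ on $\overline{\mathbb D}$,
$$\tau(J)\le\beta(\overline{T_J})\text{ for all arcs }J\quad\Longrightarrow\quad\tau\le\beta.\tag{8}$$
To see this, take an arc $J$ whose endpoints are not atoms of $\tau+\beta$, and cut it into short arcs at points that are not atoms. The closed tents over these arcs overlap only at such points, and they lie in an arbitrarily small neighbourhood of $\overline J$. Summing gives $\tau(J)\le\beta(J)$. Every arc is an increasing union of such arcs, so (8) follows by regularity.

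*Property 1.* Pass to a subsequence along which $c_k=\lim_n\mathcal C_{1/k}(\omega_n)$ exists for every $k$. The $c_k$ decrease to a limit $c_\infty$. Choose $\eta_n\to0$ so slowly that $\mathcal C_{\eta_n}(\omega_n)\to c_\infty$. Lemma 1 gives measures $\lambda_n$ with $\|\lambda_n\|\to c_\infty$ that satisfy (3) for $\omega_n$ and $\eta_n$. Pass to a further subsequence with $\lambda_n\to\tau$. Then $\|\tau\|=c_\infty$, and Lemma 2 gives property 1.

*Property 2.* Choose $\eta=1/k$ with $c_k<c_\infty+\delta$. Choose $E_n$ within $1/n$ of the infimum defining $\mathcal C_\eta(\omega_n)$. Then $\|\beta_n\|\to c_k$. For every arc $J$, every $0<\eta'\le\eta$, and every $n$ with $2\eta_n\le\eta'$,
$$\lambda_n(J)\le\mathcal C_{\eta'}(\omega_n;J)\le\beta_n(T_J)+2\gamma\eta'.\tag{9}$$
The first inequality follows by summing (3), since $\lambda_n$ is absolutely continuous. For the second, use the components of $J\setminus E_n$. Their tents are disjoint subsets of $T_J\setminus K_{E_n}$. All but at most two of these components are gaps of $E_n$, and each exception has $\phi_{\eta'}(|I|)\le\eta'$.

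If $\beta$ is a limit point of $\beta_n$, then (9) gives $\tau(J)\le\beta(\overline{T_J})$. By (8), $\beta\ge\tau$, and so $\|\beta-\tau\|=c_k-c_\infty<\delta$.

*Property 3.* By (9) and property 2,
$$\tau(J)\le D^-(J)\le D^+(J)\le\limsup_n\beta_n(\overline{T_J})\le\tau(\overline J)+\delta .$$
Here $\delta$ is arbitrary.

*Property 4.* By (3), $\lambda_n(J)\le\omega_n(T_J)+2\gamma\eta_n$. So (8) gives $\tau\le\omega$. In property 2, take a subsequence with $E_n\to E$ and $\beta_n\to\beta$. By (H) and Fatou's lemma, $E$ is a BC set. Also by (H), $\omega\le\beta$ on $K_E^c$. Hence $(\omega-\tau)(\mathbb T\setminus E)<\delta$. As $\delta$ is arbitrary, $\omega-\tau\in M_{BC}$. ∎

**Lemma 8.** *If every subsequence of $(\omega_n)$ has a further subsequence with $\gamma$-defect $\tau$, then $(\omega_n)$ has $\gamma$-defect $\tau$.*

*Proof.* Fix $J$ and $\eta$, and apply the hypothesis to a subsequence realizing $\liminf_n\mathcal C_\eta(\omega_n;J)$. By monotonicity in $\eta$, this lower limit is at least $\tau(J)$. Thus $D^-(J)\ge\tau(J)$.

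Next choose increasing $n_k$ with $\mathcal C_{1/k}(\omega_{n_k};J)\ge D^+(J)-1/k$. Then $\liminf_k\mathcal C_\eta(\omega_{n_k};J)\ge D^+(J)$ for every $\eta$. The hypothesis, applied to this subsequence, gives $D^+(J)\le\tau(\overline J)$. ∎

## 6. Proofs of Theorems A and B

Both proofs use the following construction. Suppose that the $\omega_n$ are zero structures and that Proposition 7 holds along the sequence. Given $\delta>0$, take $\eta$ and $E_n$ from property 2. Let $\rho_n$ be the measures (6) for $\omega_n,E_n,\eta,\varepsilon$. Then $\rho_n\ge\beta_n$. By (4), we can fix $\varepsilon$, independent of $n$, so that $\|\rho_n-\beta_n\|\le\delta$. Every subsequence therefore has a further subsequence with
$$\rho_n\to\rho,\qquad\rho\ge\tau,\qquad\|\rho-\tau\|<2\delta.\tag{10}$$
The constants in Lemma 5 depend on $\delta$ but not on $n$.

### Proof of Theorem A

Start with any subsequence. By (2), $P[\log|F_n'|]\le U_{\omega_n}+\ell$. Evaluating at a point where $\Theta_\omega\ne0$ shows that the positive measures $\log|F_n'|\,m$ have bounded mass. Pass to a further subsequence along which Proposition 7 holds with $\gamma=1$, the $F_n$ converge locally uniformly to some $F$, and $\log|F_n'|\,m\to\vartheta$.

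In the limit,
$$\log|F'|=P\vartheta-U_\omega,\qquad\log\frac{1-|F|^2}{1-|z|^2}\le P\vartheta\qquad\text{in }\mathbb D .$$
The first relation puts $F'$ in the Nevanlinna class. The second shows that $F$ is inner, because $P\vartheta$ has finite radial limits almost everywhere. So $F\in\mathscr J_0$.

Let $\tau^*$ be the signed measure $\vartheta-\log|F'|\,m$. Comparing zeros and traces in $\log|F'|=P\vartheta-U_\omega=P[\log|F'|]-U_{\omega_F}$ gives $\omega_F=\omega-\tau^*$. Also $q_{F_n}\to q_F+P\tau^*$ pointwise.

We claim that $\tau^*=\tau$. The signed measure $\tau^*-\tau=(\omega-\tau)-\omega_F$ is singular, by property 4. So it suffices to compare the singular parts $\tau_s^*$ and $\tau_s$.

Lemma 3 and property 1 give
$$q_F+P\tau^*\ge tP\tau+\tfrac12\log(1-t).$$
Taking traces, then singular parts, and then letting $t\to1$, we obtain $\tau_s^*\ge\tau_s$.

Lemma 5(a) and (10) give $P\tau^*\le U_\rho+B+\log2$. Taking traces and singular parts, we obtain $\tau_s^*\le(\rho|_{\mathbb T})_s$. Hence $\|\tau_s^*\|\le\|\tau_s\|+2\delta$ for every $\delta>0$. This proves the claim.

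Thus every subsequence has a further subsequence along which $F_n$ converges, the defect exists, and both formulas of Theorem A hold. If the whole sequence has defect $\tau$, then all limit points of $F_n$ have critical structure $\omega-\tau$. By [I1] they agree up to rotation. Conversely, if $F_n\to F$ modulo rotations, then all the defects just obtained equal $\omega-\omega_F$, and Lemma 8 applies. ∎

### Proof of Theorem B

Take a subsequence along which Proposition 7 holds. By property 4, $\omega-\tau$ is a zero structure in $M_{BC}$. We show that $[\Theta_n]\to[\Theta_{\omega-\tau}]$ along this subsequence. Recall that polynomials are dense in $A^p_\alpha$, and that closed $z$-invariant subspaces are invariant under multiplication by $H^\infty$.

Let $X$ be the closed invariant subspace of all limits of sequences $f_n\in[\Theta_n]$. Fix $0<t<1$ and put
$$f_n(z)=\Theta_n(z)\exp\Big(t\int\frac{\zeta+z}{\zeta-z}\,d\lambda_n(\zeta)\Big).$$
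The exponential factor is bounded, so $f_n\in[\Theta_n]$. We have $f_n\to\Theta_{\omega-t\tau}$ pointwise. By property 1,
$$|f_n|^p\le e^{t\gamma pL_{\eta_n}}\le\Big(\frac9{1-|z|^2}\Big)^{t(1+\alpha)} .$$
The right side is integrable against $(1-|z|^2)^\alpha dA$. By dominated convergence, $\Theta_{\omega-t\tau}\in X$. Letting $t\to1$ gives $[\Theta_{\omega-\tau}]\subset X$.

Conversely, suppose that $f_n\in[\Theta_n]$ and $f_n\to f$ along a subsequence. Given $\delta$, arrange (10). By Lemma 5(b), the functions $f_n\Theta_{\rho_n}/\Theta_n$ are bounded in $A^p_\alpha$. By normality and Fatou's lemma, $f\Theta_\rho=g\Theta_\omega$ for some $g\in A^p_\alpha$. Cancelling $\Theta_\tau$ gives
$$f\Theta_{\rho-\tau}=g\Theta_{\omega-\tau}\in[\Theta_{\omega-\tau}].$$
As $\delta\to0$, the functions $\Theta_{\rho-\tau}$ tend to 1 pointwise and boundedly. Hence $f\in[\Theta_{\omega-\tau}]$.

If the whole sequence has defect $\tau$, then every subsequence of $[\Theta_n]$ has a further subsequence converging to $[\Theta_{\omega-\tau}]$, so the whole sequence converges. Conversely, if $[\Theta_n]$ converges, Corollary 6 shows that all the defects given by Proposition 7 coincide. Lemma 8 completes the proof. ∎

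### The example

Here $\omega_n$ consists of $n$ atoms of mass $1/n$, and $\omega_n\to\delta_1$. With $x_n=\theta_n/2\pi$ we have $\log(1/x_n)\sim\log n$ and $nx_n\log n\to\sigma$. Taking $E$ to be either one point or $\{e^{ik\theta_n}:1\le k\le n\}$ gives
$$\limsup_n\mathcal C_\eta(\omega_n)\le\min(1,\gamma\sigma)+\gamma\eta .$$

For the lower bound, let $E$ be a BC set whose star contains exactly $j$ of the atoms. The arcs of length $x_n$ centred at their radial projections are disjoint, and for large $n$ they lie in $\{d(\cdot,E)\le2/n\}$. The gaps longer than $(\log n)^2/n$ meet this set in total measure at most $4/(\log n)^2$. Hence, uniformly in $E$,
$$\kappa_\eta(E)\ge\Big(jx_n-\frac4{(\log n)^2}\Big)\log\Big(1+\frac{\eta n}{(\log n)^2}\Big)=\frac{\sigma j}n+o(1).$$
Since $\omega_n(K_E^c)=1-j/n$, we get $\liminf_n\mathcal C_\eta(\omega_n)\ge\min(1,\gamma\sigma)$. By properties 3 and 4 and Lemma 8, the defect is $\min(1,\gamma\sigma)\delta_1$.

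## 7. Proof of Theorem C

Take $\gamma=\eta=\varepsilon=1$ and $\omega=\omega_F$. Note that $\kappa\le\kappa_1\le\kappa+\log2$ on BC sets.

**Lower bound.** We may assume $\mathcal E>0$. Since $\mathcal C_1(\omega)\ge\mathcal E$, Lemmas 1–3 at $z=0$ give
$$h(F)\ge t(\mathcal E-\log9)+\tfrac12\log(1-t).$$
Take $t=\mathcal E/(1+\mathcal E)$ and use $1+\log9<4$.

**Upper bound.** Choose $E$ within 1 of the infimum defining $\mathcal E$, and let $\omega''=\omega|_{K_E^c}$. Lemma 5(a) at $z=0$ and (4) give
$$h(F)\le U_{\omega''}(0)+\kappa(E)+\log(1+\|\omega\|)+C .$$
Since $\omega''$ is carried by $\{|a|>1/2\}$, we have $U_{\omega''}(0)\le\|\omega''\|+\int(1-|a|)\,d\omega''$. It remains to bound the last integral by an absolute constant.

Let $R_k$ be the set of $2^k$-th roots of unity. Shannon entropy is subadditive, and two arcs intersect in at most two components. So $\kappa(E\cup R_k)\le\kappa(E)+(k+1)\log2$. The star over $E\cup R_k$ contains both $K_E$ and $\{1-|a|\ge2^{-k-1}\}$. The choice of $E$ therefore forces
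$$\omega''\{1-|a|\ge2^{-k-1}\}\le1+(k+1)\log2 .$$
Multiplying by $2^{-k}$ and summing over $k\ge1$ gives the required bound.

**Sharpness of the upper bound.** For $F=z^n$ we have $\mathcal E=0$, $\|\omega\|=n-1$ and $h(F)=\log n$.

**Sharpness of the lower bound.** By Heins's theorem, there is a finite Blaschke product $F\in\mathscr J_0$ whose critical points are simple and are exactly the solutions of $z^{2^j}=1/2$, $1\le j\le N$. The points of generation $j$ have modulus $r_j=2^{-2^{-j}}$. We have $1-r_j\le2^{-j}\log2$ and $\|\omega\|=N\log2+O(1)$.

If a point of generation $j$ lies in $K_E$, then the arc of length $2^{-j}$ centred at its projection lies in $\{d(\cdot,E)\le2^{1-j}\}$. These arcs are disjoint for fixed $j$. So for every BC set $E$,
$$\omega(K_E)\le\log2\sum_{j\ge1}m\{d(\cdot,E)\le2^{1-j}\}\le\int\log\frac2{d(\zeta,E)}\,dm\le\kappa(E)+3 .$$
Hence $\|\omega\|-3\le\mathcal E\le\|\omega\|$, and $\mathcal E=N\log2+O(1)$.

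Jensen's formula gives
$$\int\log|F'(r\zeta)|\,dm=\log|F'(0)|+\sum_{j=1}^N\log^+(2r^{2^j}).$$
For $r\ge r_k$ with $k\le N$, the sum is at least $(k-2)\log2$. Thus $\int|F'(r\zeta)|^2dm\ge4^{k-2}|F'(0)|^2$. Each annulus $r_k<|z|<r_{k+1}$, $1\le k\le N$, therefore contributes at least $c|F'(0)|^2$ to $\int|F'|^2(1-|z|^2)\,dA$, with $c>0$ absolute. This integral is at most $C\|F\|_{H^2}^2=C$. So $|F'(0)|^2\le C/N$, and
$$h(F)=\log|F'(0)|+N\log2\le\mathcal E-\tfrac12\log(1+\mathcal E)+C .\qquad∎$$

## 8. Proof of Theorem D

All subspaces in this section lie in $A^2_1$. We use two results.

- **Shimorin [Sh].** Every closed invariant subspace $X\subset A^2_1$ is generated by $X\ominus zX$.
- **Ivrii [I4, Theorem 1.1].** For every nonzero $H\in A^2_1$ there is an inner function $\Phi$ with $[\Phi']=[H]$. It is unique up to post-composition with an automorphism of $\mathbb D$.

For a holomorphic self-map $F$ of $\mathbb D$, write $F^\#=|F'|/(1-|F|^2)$. Then $\Delta\log\frac1{1-|F|^2}=4(F^\#)^2$.

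**Lemma 9.** *Let $F$ and $\Phi$ be holomorphic self-maps of $\mathbb D$. Suppose that inner functions $F_n$ converge to $F$ locally uniformly, and that $H_n\in[F_n']$ converge to $\Phi'$ in norm. Then $\Phi^\#\le F^\#$.*

*Proof.* We may assume that $H_n=Q_nF_n'$ with $Q_n$ a nonzero polynomial. Fix $0<r<1$. The bounded function $w=\log\frac r{1-r^2|\Phi|^2}$ satisfies $\Delta w=4|\Phi'|^2e^{2w}$. Put
$$v_n(z)=\frac2\pi\int_{\mathbb D}G(z,\cdot)\,e^{2w}\,\big||H_n|^2-|\Phi'|^2\big|\,dA .$$
These functions are continuous and nonnegative. They tend to 0 pointwise, because $H_n\to\Phi'$ in norm and locally uniformly. As distributions, $\Delta(w-v_n)\ge4|H_n|^2e^{2(w-v_n)}$. Hence
$$s=w-v_n+\log|Q_n|+\log(1-|F_n|^2)\quad\text{satisfies}\quad\Delta s\ge4(F_n^\#)^2(e^{2s}-1).$$
The function $s^+$ is bounded and has radial limit zero almost everywhere, since $F_n$ is inner. By (M) with $\Omega=\{s>0\}$, we get $s\le0$. Thus $|H_n|e^{w-v_n}\le F_n^\#$. Let $n\to\infty$ and then $r\to1$. ∎

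*Proof of Theorem D.* By separability, every subsequence has a further subsequence along which $\operatorname{dist}(f,[F_n'])$ converges for every $f\in A^2_1$. Along it, $[F_n']$ converges to a closed invariant subspace $X$. It suffices to identify $X$.

If $F$ is inner, then $F_n\to F$ in $H^2$, since the convergence is weak and all the norms equal 1. So $F_n'\to F'$ in $A^2_1$, and $0\ne F'\in X$. It remains to prove that if $X\ne\{0\}$, then $F$ is inner and $X=[F']$.

We first show that $X$ is cyclic. Let $f,g\in X$ be limits of $f_n,g_n\in[F_n']$. Since $z[F_n']$ has codimension one in $[F_n']$, there are unit vectors $(a_n,b_n)\in\mathbb C^2$ and $k_n\in[F_n']$ with $a_nf_n+b_ng_n=zk_n$. Multiplication by $z$ is bounded below. So a subsequential limit gives $af+bg\in zX$ with $(a,b)\ne0$. Hence $\dim(X\ominus zX)\le1$. By the two quoted results, $X=[\Phi']$ for an inner function $\Phi$.

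Lemma 9 gives $\Phi^\#\le F^\#$. So the finite function $u=\log\frac{1-|\Phi|^2}{1-|F|^2}$ is subharmonic. Suppose that $F$ is not inner. Then $u\to-\infty$ nontangentially on a set of positive measure, and we apply Privalov's argument. By Egorov's theorem, the convergence is uniform in the Stolz angles at the points of a closed set $A$ of positive measure. The union of these angles and a central disk is a Jordan domain with rectifiable boundary. By the theorem of F. and M. Riesz, $A$ has positive harmonic measure in this domain. There $u$ is bounded above and tends to $-\infty$ on $A$. This forces $u\equiv-\infty$, a contradiction.

Thus $F$ is inner, and $F'\in X=[\Phi']$. Lemma 9, applied to the constant sequence $\Phi$, gives $F^\#\le\Phi^\#$. So $F^\#=\Phi^\#$. By the uniqueness part of Liouville's theorem, $F$ and $\Phi$ differ by post-composition with an automorphism of $\mathbb D$. Hence $X=[F']$.

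For the last assertion, suppose that $[F_n']\to[F']$ with $F$ inner. By what we have proved, every limit point $\tilde F$ of $F_n$ is inner and satisfies $[\tilde F']=[F']$. By the uniqueness in [I4], $\tilde F$ is a rotation of $F$. ∎
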